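\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PB}{\mathrm{PBr}}
\newcommand{\scrA}{\EuScript{A}}
\newcommand{\scrB}{\EuScript{B}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrH}{\EuScript{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

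\title{Squares of Longest Elements Beyond Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In type $A$, the squares of the longest elements over connected subgraphs generate the pure braid group, subject only to commutator and box relations. In general they generate a subgroup $K$, which also arises in the theory of flops. This paper settles whether $K$ is finitely presented in every ADE type. In type $D_4$ commutator and box relations still suffice, but $K$ is not of type $\mathrm{FP}_3$. In all larger types $D$ and $E$, and in every Artin group whose graph contains $D_5$, the group $K$ has no finite presentation. We also classify the $3$-fold flops for which $K$ is the whole fundamental group, completing the answer to a question of Donovan and Wemyss, and we show that $K$ can fail to be finitely presented for a flop of three curves.
\end{abstract}
\maketitle

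\section{Introduction}

Let $\Gamma$ be a Coxeter graph, with braid group $\Br_\Gamma$ and pure braid group $\PB_\Gamma$. Every connected full subgraph $\scrA\subseteq\Gamma$ of finite type has a longest element $\ell_\scrA\in\Br_\Gamma$, whose square is pure. This paper is about the group
\[
K_\Gamma=\langle\, z_\scrA \mid \scrA\subseteq\Gamma \text{ connected, of finite type}\,\rangle\leq\PB_\Gamma,
\qquad z_\scrA=\ell_\scrA^2 .
\]
It appears in the theory of Artin groups, through the Tits conjecture and its generalisations. It also appears in algebraic geometry, as the group of monodromies around the walls of a fixed chamber. Namanya \cite{N} gave a finite presentation of $K_\Gamma$ in type $A$, where it equals $\PB_\Gamma$, and showed that in other types it can be a proper subgroup. This leaves open whether her presentation extends to $K_\Gamma$ in those types. We answer this for all ADE graphs.

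\subsection{The main results}
Two kinds of relation will occur. The \emph{commutator relations} say that $z_\scrA$ and $z_\scrB$ commute if one subgraph contains the other, or if they are disjoint and not joined by an edge. The \emph{box relation} attached to a triple $(\scrA,\scrB,\scrC)$ is
\begin{equation}\label{box}
z_{\scrA\cup\scrB}^{-1}\,(z_\scrA z_\scrB z_\scrC)\,z_{\scrB\cup\scrC}^{-1}
=z_{\scrC\cup\scrB}^{-1}\,(z_\scrC z_\scrB z_\scrA)\,z_{\scrB\cup\scrA}^{-1}.
\end{equation}
Label the central vertex of $D_4$ by $0$ and the leaves by $1,2,3$, and denote a subgraph by its list of vertices. Part (1) of our main result is due to Namanya.

\begin{theorem}[\ref{D4 main}, \ref{general}]\label{intro main}
Let $\Gamma$ be an ADE Dynkin graph.
\begin{enumerate}
\item If $\Gamma=A_n$, then $K_\Gamma=\PB_\Gamma$ is presented by commutator and box relations.
\item If $\Gamma=D_4$, then $K_\Gamma$ is presented by the commutator relations and the six box relations attached to
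\[
(i,\,0,\,j)\quad\text{and}\quad(0j,\,0i,\,0k),\qquad \{i,j,k\}=\{1,2,3\}.
\]
However, $H_3(K_\Gamma;\bQ)$ is infinite dimensional.
\item In all other cases $H_2(K_\Gamma;\bQ)$ is infinite dimensional, and so $K_\Gamma$ is not finitely presented.
\end{enumerate}
\end{theorem}

Thus the type $A$ presentation extends to exactly one further ADE graph, and beyond that no finite list of relations can replace it. The negative statements do not need $\Gamma$ to be of finite type.

\begin{cor}[\ref{general}]
Let $\Gamma$ be any Coxeter graph. If $\Gamma$ has a full subgraph $D_4$, then $K_\Gamma$ is not of type $\mathrm{FP}_3$. If it has a full subgraph $D_5$, then $K_\Gamma$ is not finitely presented.
\end{cor}

Earlier work on these elements has centred on right-angled Artin groups. Crisp and Paris \cite{CP} proved Tits' conjecture that the squares of the standard generators satisfy only the obvious commutator relations. Davis, Le and Schreve \cite[Conjecture 4.9]{DLS} conjectured the same for all the $z_\scrA$. Jankiewicz and Schreve \cite{JS} proved this when no edge has label $3$, disproved it in type $A_3$, and proved a version for high powers of the $z_\scrA$ in all finite types except $E_6,E_7,E_8$. The failure in type $A$ is accounted for by finitely many box relations. Theorem \ref{intro main} shows that from $D_5$ onwards, the kernel of the map from the right-angled Artin group onto $K_\Gamma$ is not even finitely normally generated.

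A $3$-fold flopping contraction $X\to\Spec R$ determines a real hyperplane arrangement $\scrH_X$ with a chosen chamber. The fundamental group $\pi_X$ of its complexified complement acts faithfully on the derived category of $X$ \cite{DW,HW1}. Donovan and Wemyss asked whether $\pi_X$ equals the subgroup $K_X$ generated by monodromy around the walls of that chamber, in all codimensions. Namanya showed that the answer can be yes or no \cite[\S3.3]{N}. We give the answer for every flop.

\begin{theorem}[\ref{generation}, \ref{flop cor}]
The equality $K_X=\pi_X$ holds if and only if there is only one flopping curve, or all the flopping curves have length one. Otherwise $K_X$ has infinite index. For a flop of type $D_4$ with three curves, of lengths $1,2,1$, the group $K_X$ is not finitely presented.
\end{theorem}

The proofs rest on the observation that in type $D$ the group $K_\Gamma$ is unexpectedly large. It contains the kernel of a linear projection between arrangement complements, so the covering space that it defines is pulled back from an infinite cover of the base. Each degenerate fibre of the projection then has infinitely many lifts. The idea of extracting infinitely generated homology from such lifts comes from work of Kapovich \cite{K} and Dimca--Papadima--Suciu \cite{DPS}, and the resulting groups resemble those of Stallings \cite{S} and Bestvina--Brady \cite{BB}. In type $D_4$ the base is a curve and the degenerations are isolated. In type $D_5$ they form a divisor, and we separate the components of its preimage by intersection numbers of simple closed curves.

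We do not determine $K_\Gamma$ in the types $B_n$ $(n\geq3)$, $F_4$, $H_3$ and $H_4$.

\section{Preliminaries}

\subsection{Monodromy around walls}
Let $\scrH$ be a finite central arrangement in a real vector space $V$, and write $M=M(\scrH)$ for its complexified complement. Faces are relatively open, and a one-dimensional face is called a \emph{ray}. Fix a chamber $C$, and base all loops in the contractible set $C\subset M$. Given a face $F$ of $C$, choose $v\in F$, $u\in C$ and a small $\varepsilon>0$. The \emph{monodromy around $F$} is the class $z_F\in\pi_1(M)$ of
\begin{equation}\label{loop}
t\mapsto v+\varepsilon e^{2\pi\sqrt{-1}\,t}u,\qquad t\in[0,1].
\end{equation}
It does not depend on the choices. Write $K(\scrH,C)$ for the subgroup generated by all the $z_F$.

If $\scrH$ is the reflection arrangement of a finite type graph $\Gamma$, then $\pi_1(M)=\PB_\Gamma$. If $F$ is the face on which exactly the simple roots in $T\subseteq\Gamma$ vanish, then $z_F$ is the product of the $z_\scrA$ over the components $\scrA$ of $T$ \cite{B,D}. Hence $K(\scrH,C)=K_\Gamma$. We will use Deligne's theorem \cite{D} that $M$ is aspherical whenever $\scrH$ is simplicial.

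The following is immediate from \eqref{loop}.

\begin{lemma}\label{functorial}
Let $\scrH'$ be an arrangement in $V'$, and let $g\colon V\to V'$ be a linear map with $g^{-1}(H)\in\scrH$ for all $H\in\scrH'$. Let $C'$ be the chamber containing $g(C)$. Then $g_*(z_F)=z_{F'}$, where $F'$ is the face of $C'$ containing $g(F)$.
\end{lemma}

\subsection{Stars and retractions}
For an open set $\Omega\subseteq V$, put $M_\Omega=\{w\in M\mid \re w\in\Omega\}$. For any face $F$ of $\scrH$, let $\scrH_F$ be the set of hyperplanes containing $F$. The \emph{star} $\St F$ is the union of the faces whose closure contains $F$. It is an open convex cone, namely the chamber of $\scrH\setminus\scrH_F$ containing $F$. If $\scrH$ is simplicial, then the stars of a set of rays meet precisely when these rays span a face, and the intersection is then the star of that face.

\begin{lemma}\label{star}
The inclusion $M_{\St F}\subseteq M(\scrH_F)$ is a homotopy equivalence. If $F$ is a face of $C$, and $C'$ is the chamber of $\scrH_F$ containing $C$, then $K(\scrH_F,C')$ is a retract of $K(\scrH,C)$.
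\end{lemma}
\begin{proof}
Choose $v\in F$. Translation by $\lambda v$, for $\lambda\geq0$, preserves both spaces, and for large $\lambda$ it carries any compact subset of $M(\scrH_F)$ into $M_{\St F}$. This proves the first statement. It follows that $\pi_1(M)\to\pi_1(M(\scrH_F))$ has a section, induced by $M_{\St F}\subseteq M$. By Lemma \ref{functorial} the map sends monodromies to monodromies. So does the section, since the faces of $C'$ correspond to the faces of $C$ lying in $\St F$.
\end{proof}

For an arbitrary Coxeter graph, $\PB_\Gamma$ is the fundamental group of $M_U$, where $U$ is the interior of the Tits cone \cite{L}. The arrangement is locally finite in $U$, and the faces of $C$ in $U$ are those of finite type. The same proof therefore gives the following.

\begin{cor}\label{retract}
If $T$ is a full subgraph of finite type in a Coxeter graph $\Gamma$, then $K_T$ is a retract of $K_\Gamma$.
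\end{cor}

\subsection{Type A}
We need the following results from \cite[Theorem 1.2, Proposition 2.4]{N}.

\begin{theorem}[Namanya]\label{type A}
The $z_\scrA$ generate $\PB_{A_n}$. For $n\leq2$ the commutator relations give a presentation. For the path $A_3$ with consecutive vertices $j,0,i$, the commutator relations and the box relation attached to $(i,0,j)$ give a presentation, and
\begin{equation}\label{meridian}
s_is_0s_j^2s_0^{-1}s_i^{-1}=z_{0j}^{-1}\,z_{0ij}\,z_0\,z_{0i}^{-1},
\end{equation}
where $s_j,s_0,s_i$ are the standard generators.
\end{theorem}

Together with Lemma \ref{star}, this has a consequence that we use repeatedly. If $F$ is a face of $C$ and $\scrH_F$ is a product of type $A$ arrangements, then $\pi_1(M_{\St F})$ is generated by monodromies around faces of $C$.

\section{The relations in type \texorpdfstring{$D_4$}{D4}}\label{sec D4}

We treat two arrangements at once. Let $d\in\{2,3\}$, give $\bR^{d+1}$ the coordinates $(x;a_1,\dots,a_d)$, and set
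\[
s=a_1+\dots+a_d,\qquad \beta=x+s,\qquad \theta=2x+s.
\]
Let $\scrH_d$ be defined by the forms
\[
x,\quad a_i,\quad x+a_i,\quad\beta,\quad\theta,\qquad\text{and, if $d=3$,}\quad x+a_i+a_j\ \ (i\neq j).
\]
Then $\scrH_3$ is the $D_4$ arrangement, with $x$ the central simple root, and $\scrH_2$ is its restriction to $a_3=0$. Both are simplicial. Let $C$ be the positive orthant, and write $M=M(\scrH_d)$ and $K=K(\scrH_d,C)$.

\subsection{A pencil of hyperplanes}
Put $E=M\cap\{x=1\}$, so that $M\cong\bC^*\times E$. The factor $\bC^*$ carries the monodromy $z$ around the origin. Consider
\[
s\colon E\to B=\bC\setminus\{-1,-2\}.
\]
If $d=2$, the fibre over $c$ is $\bC\setminus\{0,-1,c,c+1\}$. If $d=3$, it is the plane $a_1+a_2+a_3=c$ with the nine lines $a_i\in\{0,-1,c+1\}$ removed. Set $\Sigma=\{0\}$ if $d=2$, and $\Sigma=\{0,-\frac32,-3\}$ if $d=3$.

\begin{lemma}\label{pencil}
The map $s$ is a fibre bundle over $B\setminus\Sigma$. Let $\mathbb{D}$ be a small closed disc centred at a point of $\Sigma$, and let $c\in\partial\mathbb{D}$. Then, up to homotopy, $s^{-1}(\mathbb{D})$ is obtained from $s^{-1}(c)$ by attaching one $d$-cell.
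\end{lemma}
\begin{proof}
If $d=2$ and $c\in B$, the four punctures are distinct unless $c=0$, when exactly two collide. Let $d=3$ and $c\in B$. The nine lines are distinct, and form three parallel classes. Choose one line from each class, using the value $-1$ exactly $q$ times and the value $c+1$ exactly $r$ times. These lines are concurrent if and only if $(r-1)c=q-r$. The case $q=r=1$ gives six triple points, for every $c$. The only other solutions with $c\in B$ give the points
\begin{equation}\label{vertices}
(a_1,a_2,a_3)=(0,0,0),\quad(-\tfrac12,-\tfrac12,-\tfrac12),\quad(-1,-1,-1),
\end{equation}
one over each point of $\Sigma$.

Compactify the fibres projectively. The intersection pattern, including that at infinity, is constant over $B\setminus\Sigma$. Over a point of $\Sigma$ it changes at a single affine point. Exactly $d$ hyperplanes meet there, and in suitable coordinates they are $u_i=0$, with $s=u_1+\dots+u_d$ up to a constant. By Thom's isotopy lemma, applied as in \cite{R}, the family is locally trivial over $B\setminus\Sigma$, and is trivial over $\mathbb{D}$ outside a small ball around that point. Inside the ball, the total space and the nearby fibre are homotopy equivalent to the pair
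\[
\bigl((\bC^*)^d,\ (\bC^*)^d\cap\{u_1+\dots+u_d=1\}\bigr).
\]
By Hattori \cite{H}, this is the $d$-torus together with its $(d-1)$-skeleton.
\end{proof}

\subsection{Box and commutator relations}
Consider the open convex cone $\Omega=\{\beta>0,\ \theta>0\}$.

\begin{prop}\label{lune}
The group $\pi_1(M_\Omega)$ is generated by the monodromies around the nonzero faces of $C$. If $d=3$, it has a presentation with generators $z_\scrA$ for $\scrA\neq D_4$, subject to the commutator relations and the six box relations of Theorem \textnormal{\ref{intro main}(2)}.
\end{prop}
\begin{proof}
We first check that $\Omega$ is the union of the stars of the rays that it contains. These stars lie in $\Omega$. Conversely, let $F\subset\Omega$ be a face. If $x\geq0$ on $F$, choose a ray of $F$ on which $\beta>0$. On this ray $\theta=\beta+x>0$, so it lies in $\Omega$. If $x\leq0$ on $F$, choose instead a ray on which $\theta>0$.

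Let $v_0,\dots,v_d$ be the rays of $C$, where $x>0$ on $v_0$ and $a_i>0$ on $v_i$. If $d=2$, these are the only rays in $\Omega$. The localisations at them have types $A_1\times A_1$, $A_2$ and $A_2$, so the claim follows from van Kampen's theorem and Theorem \ref{type A}.

Now let $d=3$, and let $\{i,j,k\}=\{1,2,3\}$ throughout. The rays in $\Omega$ with $x\neq0$ are read off from \eqref{vertices}. Those with $x=0$ are read off from the forms $a_i$ and $a_i+a_j$. Apart from the $v$'s there are four, namely
\[
r_0=s_0v_0=(-1;1,1,1)\quad\text{and}\quad r_i=s_is_0v_0=(x=0,\ a_i=-1,\ a_j=a_k=1).
\]
The forms vanishing on $r_0$ are the three $x+a_i$. Those vanishing on $r_i$ are $x$, $x+a_i+a_j$ and $x+a_i+a_k$. The ray $r_0$ spans the chamber $s_0C$ together with $v_1,v_2,v_3$. The rays $r_i,v_j,v_k$ span a facet of $s_is_0C$. No other pair involving one of the $r$'s spans a face. Indeed, $v_k$ lies between $r_i$ and $r_j$, and each remaining pair lies on at most one common hyperplane.

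We apply van Kampen's theorem in three steps.

\medskip\noindent
(1) Let $\Omega_0$ be the union of the stars of $v_0,\dots,v_3$. Every intersection of these stars is the star of a face of $C$. By Lemma \ref{star}, $\pi_1(M_{\Omega_0})$ is the colimit of the groups $\PB_T$ over the proper subgraphs $T\subset D_4$. The maximal ones are three copies of $A_3$ and the set of leaves. By Theorem \ref{type A}, the colimit is presented by the $z_\scrA$ with $\scrA\neq D_4$, the commutator relations, and the three box relations $(i,0,j)$.

\medskip\noindent
(2) Add $\St r_0$. The group $\pi_1(M_{\St r_0})\cong\bZ^3$ has as a basis the meridians of the three walls of $s_0C$ through $r_0$. The set $\Omega_0\cap\St r_0$ is the union of the stars of the faces $r_0v_1$, $r_0v_2$, $r_0v_3$. These carry the three coordinate subgroups $\bZ^2$, glued along the coordinate axes, and their colimit is again $\bZ^3$. Hence the fundamental group does not change.

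\medskip\noindent
(3) Add $\St r_i$, for $i=1,2,3$. These three stars are disjoint from each other and from $\St r_0$. The group $\pi_1(M_{\St r_i})\cong\bZ^3$ has as a basis the meridians $m,m_j,m_k$ of the walls $x$, $x+a_i+a_j$, $x+a_i+a_k$ of $s_is_0C$. The set $\Omega_0\cap\St r_i$ is the union of the stars of $r_iv_k$ and $r_iv_j$. It contributes the amalgam of $\langle m,m_j\rangle\cong\bZ^2$ and $\langle m,m_k\rangle\cong\bZ^2$ over $\langle m\rangle$. Hence adding $\St r_i$ imposes exactly the relation $[m_j,m_k]=1$.

Join $C$ to $s_is_0C$ by the path representing the braid $s_is_0$, which lies over $\St v_j\cap\St v_k$. Computing in $\pi_1(M_{\St v_k})$ and in $\pi_1(M_{\St v_j})$ respectively, \eqref{meridian} gives
\[
m_j^{-1}z_0=z_{0i}\,z_{0ij}^{-1}\,z_{0j},\qquad m_k^{-1}z_0=z_{0i}\,z_{0ik}^{-1}\,z_{0k}.
\]
Since $z_0$ commutes with every factor here, the new relation says that these two elements commute. After cancelling the initial $z_{0i}$, it reads
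\[
z_{0ij}^{-1}\,z_{0j}\,z_{0i}\,z_{0ik}^{-1}\,z_{0k}=z_{0ik}^{-1}\,z_{0k}\,z_{0i}\,z_{0ij}^{-1}\,z_{0j}.
\]
Interchanging the last two factors on each side, which commute, gives the box relation $(0j,0i,0k)$.
\end{proof}

\subsection{No further relations}
\begin{prop}\label{cells}
The space $H_d(K;\bQ)$ is infinite dimensional. If $d=3$, then $\pi_1(M_\Omega)\to\pi_1(M)$ is injective and $K=\langle z\rangle\times\pi_1(M_\Omega)$.
\end{prop}
\begin{proof}
Since $z\in K$, we have $K=\langle z\rangle\times\overline K$, where $\overline K$ is the image of $K$ in $\pi_1(E)$. Put $B_0=\bC\setminus[-2,-1]$ and $E_0=s^{-1}(B_0)$. On $E$ we have $\beta/\theta=(s+1)/(s+2)$, so $E_0$ is the locus where $\beta/\theta$ is not a negative real number. Thus for $e\in E$ the open convex set
\[
\{\lambda\in\bC\mid \re\lambda\beta(e)>0,\ \re\lambda\theta(e)>0\}
\]
is nonempty exactly when $e\in E_0$. These sets are the fibres of the projection $M_\Omega\to E$, which is therefore a homotopy equivalence onto $E_0$. By Proposition \ref{lune}, $\overline K$ is the image of $\pi_1(E_0)$ in $\pi_1(E)$.

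Let $\widetilde B\to B$ be the cover corresponding to the cyclic subgroup $\pi_1(B_0)$ of the free group $\pi_1(B)$. It has infinite degree, and $\widetilde B$ is an open annulus containing a copy of $B_0$. Let $\widetilde E=E\times_B\widetilde B$, which is a cover of $E$ containing a copy of $E_0$. The preimage $\widetilde\Sigma\subset\widetilde B$ of $\Sigma$ is infinite, closed and discrete.

Choose a compact core annulus $A_0\subset B_0$ containing $\Sigma\cap B_0$ in its interior. Exhaust $\widetilde B$ by compact annuli $A_0\subset A_1\subset\cdots$, with boundaries missing $\widetilde\Sigma$, such that each step adds one point of $\widetilde\Sigma$. By Lemma \ref{pencil}, the part of $\widetilde E$ over $A_0$ is homotopy equivalent to $E_0$, and each step attaches one $d$-cell. Hence, up to homotopy,
\begin{equation}\label{attach}
\widetilde E=E_0\cup(\text{infinitely many $d$-cells}).
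\end{equation}
As $d\geq2$, the space $\widetilde E$ is connected and $\pi_1(E_0)\to\pi_1(\widetilde E)$ is surjective. Therefore $\pi_1(\widetilde E)=\overline K$. If $d=3$ this map is also injective, which proves the second statement.

By Deligne's theorem $\widetilde E$ is aspherical, so there is an exact sequence
\[
H_d(\overline K;\bQ)\to H_d(\widetilde E,E_0;\bQ)\to H_{d-1}(E_0;\bQ).
\]
The middle term is infinite dimensional by \eqref{attach}. The last term is finite dimensional, since $E_0$ is semialgebraic. The first statement follows.
\end{proof}

Propositions \ref{lune} and \ref{cells} combine to give the following.

\begin{theorem}\label{D4 main}
The group $K_{D_4}$ has a presentation with generators given by the connected subgraphs of $D_4$, subject to the commutator relations and the box relations attached to $(i,0,j)$ and $(0j,0i,0k)$, where $\{i,j,k\}=\{1,2,3\}$. Furthermore $H_3(K_{D_4};\bQ)$ is infinite dimensional.
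\end{theorem}

\begin{example}
There are $11$ generators and $34$ commutator relations. Write $a,b,c$ for $z_1,z_2,z_3$, write $o$ for $z_0$, write $e,f,g$ for $z_{01},z_{02},z_{03}$, and write $h,p,q$ for $z_{012},z_{013},z_{023}$. The box relations are then
\begin{align*}
e^{-1}aobf^{-1}&=f^{-1}boae^{-1}, & h^{-1}fegp^{-1}&=p^{-1}gefh^{-1},\\
e^{-1}aocg^{-1}&=g^{-1}coae^{-1}, & h^{-1}efgq^{-1}&=q^{-1}gfeh^{-1},\\
f^{-1}bocg^{-1}&=g^{-1}cobf^{-1}, & p^{-1}egfq^{-1}&=q^{-1}fgep^{-1}.
\end{align*}
Those in the left column come from type $A$ subgraphs, and those in the right column are new.
\end{example}

\begin{remark}
For $d=3$ the space $M_\Omega$ has the homotopy type of a finite complex, but its fundamental group is not of type $\mathrm{FP}_3$. It is therefore not aspherical. So Deligne's theorem does not extend to convex unions of chambers, even in a Coxeter arrangement.
\end{remark}

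\section{The larger types}\label{sec D5}

By Corollary \ref{retract}, the case to consider is $D_5$. In this section $K=K_{D_5}$ and
\begin{align*}
E&=\{(y_0,\dots,y_4)\in\bC^5\mid y_i\neq\pm y_j\text{ for }i\neq j\},\\
B&=\{(y_1,\dots,y_4)\in\bC^4\mid y_i\neq\pm y_j\text{ for }i\neq j\}.
\end{align*}
The chamber is $|y_0|<y_1<y_2<y_3<y_4$, with base point $(0,1,2,3,4)$. The projection $p\colon E\to B$ has a continuous section $\sigma$, given by $y_0=1+\sum_{j\geq1}|y_j|$.

\subsection{A normal subgroup}
\begin{lemma}\label{kernel}
The kernel of $p_*\colon\pi_1(E)\to\pi_1(B)$ is contained in $K$.
\end{lemma}
\begin{proof}
Over $B^\circ=\{y_1y_2y_3y_4\neq0\}$ the map $p$ is a fibre bundle. Its fibre over the base point is $\Phi=\bC\setminus\{\pm1,\pm2,\pm3,\pm4\}$. The complement of $p^{-1}(B^\circ)$ in $E$ is a hypersurface, so $\pi_1(p^{-1}(B^\circ))\to\pi_1(E)$ is surjective. Hence the image $N$ of $\pi_1(\Phi)$ is normal in $\pi_1(E)$, and $\pi_1(E)/N$ is a quotient of $\pi_1(B^\circ)$. The kernel of $\pi_1(B^\circ)\to\pi_1(B)$ is normally generated by meridians of the hyperplanes $y_j=0$. The images of these meridians under $\sigma$ bound discs in $E$. It follows that $N=\ker p_*$.

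The group $\pi_1(\Phi)$ is generated by the loops with $\re y_0>-1$ and the loops with $\re y_0<1$. Loops of the first kind lie over $\{y_i+y_j>0\text{ for all }i\neq j\}$. This is the star of the ray $(1,1,1,1,1)$ of the chamber, which has type $A_4$. By Theorem \ref{type A} these loops belong to $K$. The same applies to loops of the second kind, using the ray $(-1,1,1,1,1)$.
\end{proof}

Let $\widetilde B\to B$ be the connected cover with fundamental group $p_*(K)$, and put $\widetilde E=E\times_B\widetilde B$. Since $p_*$ is surjective, $\widetilde E$ is the connected cover of $E$ with fundamental group $p_*^{-1}(p_*(K))$. By Lemma \ref{kernel} this group is $K$. Deligne's theorem now gives
\begin{equation}\label{model}
H_2(K;\bQ)=H_2(\widetilde E;\bQ).
\end{equation}

\subsection{Infinitely many relations}
Two punctures in the fibres of $p$ collide along the divisor
\[
Z=\{b\in\widetilde B\mid y_3(b)=0\}.
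\]
Below, $i(c,c')$ denotes the geometric intersection number of simple closed curves in a punctured plane, and $T_\gamma$ denotes the Dehn twist about $\gamma$. We use the inequality
\begin{equation}\label{twist}
i(T_\gamma^k(c),c')\geq |k|\,i(\gamma,c)\,i(\gamma,c')-i(c,c')
\end{equation}
from \cite[Proposition 3.4]{FM}. We also use that two disjoint curves enclose sets of punctures that are nested or disjoint.

\begin{prop}\label{components}
The divisor $Z$ has infinitely many connected components.
\end{prop}
\begin{proof}
Consider the two maps to the ordered configuration space
\[
f_\pm\colon B\to\Conf_4(\bC),\qquad f_\pm(y_1,y_2,y_3,y_4)=(y_1,\,y_2,\,\pm y_3,\,-y_4).
\]
By Lemma \ref{functorial}, $f_\pm\circ p$ sends $z_F$ to the product of the twists about the round curves enclosing the clusters of points that coincide on $F$. On the closed chamber we have $0\leq y_1\leq y_2\leq y_3\leq y_4$.

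For $f_+$, the points occur in the order $-y_4,y_1,y_2,y_3$. If $-y_4=y_1$ then all four coincide. So every cluster with at least two points either lies in $\{y_1,y_2,y_3\}$ or contains it. Hence $K$ fixes the round curve $c_+$ enclosing $y_1,y_2,y_3$.

For $f_-$, the points occur in the order $-y_4,-y_3,y_1,y_2$. If $-y_3=y_1$ then $y_1=y_2=y_3=0$. So every cluster with at least two points either contains $\{y_1,y_2\}$ or is disjoint from it. Hence $K$ fixes the round curve $c_-$ enclosing $y_1,y_2$.

Consequently, transport along paths gives for every $b\in\widetilde B$ a well defined isotopy class $c_\pm(b)$ of curves in the plane punctured at $f_\pm(b)$. The maps $f_+$ and $f_-$ agree on $Z$. Therefore
\[
\iota(b)=i\bigl(c_+(b),c_-(b)\bigr)
\]
is a locally constant function on $Z$. It suffices to show that $\iota$ is unbounded.

Fix $b\in Z$, so that the punctures are $y_1,y_2,0,-y_4$. Choose an embedded arc $\alpha$ from $0$ to $-y_4$, and let $\gamma$ be the boundary of a regular neighbourhood of $\alpha$. We may assume that $i(\gamma,c_-(b))>0$. Indeed, a curve enclosing exactly $0$ and $y_1$ must cross both $\gamma$ and $c_-(b)$, so by \eqref{twist} it suffices to twist $\alpha$ about such a curve. After a small perturbation, $\alpha$ also misses the points $-y_1,-y_2,y_4$. Furthermore $i(\gamma,c_+(b))>0$, since the sets $\{0,-y_4\}$ and $\{y_1,y_2,0\}$ are neither nested nor disjoint.

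Define a loop in $B$ by fixing $y_1,y_2,y_4$, while $y_3$ runs along $\alpha$, once around $-y_4$, and back to $0$. Its image under $f_+$ is $T_\gamma^{\pm1}$, and we orient the loop so that the sign is positive. Under $f_-$ the moving point encircles only $y_4$, which is not a puncture, so the image is trivial. Lift the $k$th power of this loop to a path starting at $b$. It ends at a point $b_k\in Z$ with
\[
c_+(b_k)=T_\gamma^k(c_+(b)),\qquad c_-(b_k)=c_-(b).
\]
By \eqref{twist}, $\iota(b_k)\to\infty$.
\end{proof}

\begin{theorem}\label{D5 main}
The space $H_2(K_{D_5};\bQ)$ is infinite dimensional.
\end{theorem}
\begin{proof}
All homology is rational. The section $\sigma$ lifts to a section of $\widetilde E\to\widetilde B$, so $H_2(\widetilde B)$ is a summand of $H_2(\widetilde E)$. By \eqref{model} we may therefore assume that $H_2(\widetilde B)$ is finite dimensional.

Put $Y=\bC\times\widetilde B$, and let $D_\pm\subset Y$ be the divisor $y_0=\pm y_3$. Each $D_\pm$ is a closed submanifold isomorphic to $\widetilde B$, and the two meet transversally in $\{0\}\times Z$. The Gysin sequences of $D_+\cap D_-\subset D_+$ and of $D_+\setminus D_-\subset Y\setminus D_-$ give exact sequences
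\begin{gather*}
H_2(\widetilde B)\to H_0(Z)\xrightarrow{\ \tau_1\ }H_1(D_+\setminus D_-),\\
H_3(Y\setminus D_-)\to H_1(D_+\setminus D_-)\xrightarrow{\ \tau_2\ }H_2\bigl(Y\setminus(D_+\cup D_-)\bigr),
\end{gather*}
where $\tau_1$ and $\tau_2$ replace a cycle by the boundary of a small normal disc bundle over it.

The first sequence shows that $\ker\tau_1$ is finite dimensional. Next, $Y\setminus D_-\cong\bC^*\times\widetilde B$, so
\[
H_3(Y\setminus D_-)\cong H_3(\widetilde B)\oplus H_2(\widetilde B).
\]
Classes in the first summand are represented by cycles in the image of $\sigma$. These miss $D_+$, so they map to zero in the second sequence. Hence $\ker\tau_2$ is also finite dimensional. By Proposition \ref{components}, the image of $\tau_2\tau_1$ is infinite dimensional.

The map $\tau_2\tau_1$ sends a point of $Z$ to the class of a torus
\[
|y_0-y_3|=|y_0+y_3|=\varepsilon,\qquad y_1,y_2,y_4\text{ constant}.
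\]
The coordinates $y_1,y_2,y_4$ do not vanish on $Z$, so for small $\varepsilon$ this torus lies in the subspace $\widetilde E$ of $Y\setminus(D_+\cup D_-)$. Thus $H_2(\widetilde E)$ is infinite dimensional.
\end{proof}

\begin{cor}\label{general}
Let $\Gamma$ be a Coxeter graph. If $\Gamma$ has a full subgraph $D_4$, then $H_3(K_\Gamma;\bQ)$ is infinite dimensional. If it has a full subgraph $D_5$, then $H_2(K_\Gamma;\bQ)$ is infinite dimensional. In particular, $K_\Gamma$ is not finitely presented for $\Gamma=D_n$ with $n\geq5$, nor for $\Gamma=E_6,E_7,E_8$.
\end{cor}
\begin{proof}
The homology of a retract is a direct summand, so this follows from Corollary \ref{retract} and Theorems \ref{D4 main} and \ref{D5 main}.
\end{proof}

\section{Flops}

Let $X\to\Spec R$ be a $3$-fold flopping contraction, where $R$ is complete local and $X$ has at worst Gorenstein terminal singularities. Suppose that there are $n$ flopping curves. A general hyperplane section determines an ADE graph $\Delta$, together with a set $I$ of $n$ vertices corresponding to the curves. The \emph{length} of a curve is the coefficient of its vertex in the highest root. The arrangement $\scrH_X$ is the restriction of the root arrangement to the subspace on which the simple roots outside $I$ vanish; see \cite[\S3]{HW2}. It is simplicial. The simple roots in $I$ give coordinates $x_1,\dots,x_n$, and $C$ is the positive orthant.

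Write $\pi_X=\pi_1(M(\scrH_X))$ and $K_X=K(\scrH_X,C)$. Flop functors define a homomorphism from $\pi_X$ to the autoequivalence group of $\mathrm{D}^{\mathrm b}(\operatorname{coh}X)$ \cite{DW}, and this homomorphism is injective \cite{HW1}.

\begin{theorem}\label{generation}
If $n=1$, or if all the curves have length one, then $K_X=\pi_X$. Otherwise $K_X$ has infinite index in $\pi_X$.
\end{theorem}
\begin{proof}
The case $n=1$ is clear, so let $n\geq2$.

Suppose that some length is at least two. The sum of all the simple roots is a root, and it is joined to the highest root by a chain of roots in which each step adds a simple root. Restricting this chain shows that $\scrH_X$ contains the two distinct hyperplanes
\[
x_1+\dots+x_n=0\quad\text{and}\quad x_1+\dots+x_n+x_i=0,
\]
for some $i$. Neither contains a nonzero face of $C$. By \eqref{loop}, every $z_F$ has the same linking number with both. The difference of the two linking numbers is thus a surjection $\pi_X\to\bZ$ that kills $K_X$.

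Suppose that all the lengths are one, so that every restricted positive root has coefficients in $\{0,1\}$. If $\Delta$ has type $A$, or if $n=2$, then $\scrH_X$ is the $A_n$ arrangement and Theorem \ref{type A} applies. In the only remaining case, $\Delta$ has type $D$ and $I$ consists of its three leaves. Then $\scrH_X$ is defined by the seven forms $x_i$, $x_i+x_j$ and $x_1+x_2+x_3$.

Let $\Omega=\{x_1+x_2+x_3>0\}$. Then $\pi_X$ is generated by the monodromy around the origin and the image of $\pi_1(M_\Omega)$. The cone $\Omega$ is the union of the stars of six rays. Three are the rays $v_1,v_2,v_3$ of $C$, each of type $A_2$. The other three are the rays $r_i$ on which $x_i=-1$ and $x_j=x_k=1$, each of type $A_1\times A_1$. The stars of the $r_i$ are pairwise disjoint. The star of $r_i$ meets the stars of the $v$'s in the connected union of the stars of $r_iv_j$ and $r_iv_k$, which carries both generators of $\pi_1(M_{\St r_i})\cong\bZ^2$. By van Kampen's theorem, $\pi_1(M_\Omega)$ is generated by the three groups $\pi_1(M_{\St v_i})$. By Theorem \ref{type A} these map into $K_X$.
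\end{proof}

\begin{cor}\label{flop cor}
The group $K_X$ of derived autoequivalences is finitely generated but not finitely presented in each of the following cases.
\begin{enumerate}
\item $\Delta=D_4$, and $I$ consists of the central vertex and two leaves.
\item $I=\Delta$, and $\Delta$ is $D_n$ with $n\geq5$, or $E_6$, $E_7$ or $E_8$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case $\scrH_X$ is the arrangement $\scrH_2$ of \S\ref{sec D4}, so Proposition \ref{cells} applies. In the second case $K_X=K_\Delta$, so Corollary \ref{general} applies.
\end{proof}

\end{document}
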